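\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Morse Theory and the Uniqueness of Grauert Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A compact real-analytic manifold has many complexifications, but a real-analytic Riemannian metric singles out one of each sufficiently small radius. Burns and Hind \cite{bh} proved that the complex manifold obtained in this way, together with its radius, determines the Riemannian manifold. This paper gives a short and elementary proof of their theorem.

Let $(M,g)$ be a closed real-analytic Riemannian manifold of dimension $n$, regarded as the zero section of $TM$. Write $\rho(v)$ for the length of a tangent vector $v$, and put $T^rM=\{\rho<r\}$. The \emph{adapted complex structure} on $T^rM$ is the one for which $s+it\mapsto t\gamma'(s)$ is holomorphic for every geodesic $\gamma$. Guillemin and Stenzel \cite{gs} and Lempert and Sz\H{o}ke \cite{ls} showed that it is unique, and that it exists when $r$ is small. Whenever it exists, $T^rM$ is called the \emph{Grauert tube} of radius $r$ with \emph{center} $M$. We need only its basic properties, for which see \cite{gs,ls}.

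\medskip

$(i)$ The function $\tau=\rho^2$ is smooth and strictly plurisubharmonic, and it is the potential of a K\"ahler metric which induces $g$ on $M$.

$(ii)$ Away from $M$ we have $(dd^c\rho)^n=0$, that is, the Levi form of $\rho$ is degenerate.

$(iii)$ The involution $\sigma_0(v)=-v$ is antiholomorphic.

$(iv)$ The differential of an isometry between centers is a biholomorphism between their tubes of radius $r$.

\medskip

As in \cite{bh}, centers are compact and $r$ is finite, so that $\tau:T^rM\to[0,r^2)$ is proper. We allow $r$ to be the largest radius for which the structure exists, and $M$ need not be orientable. Since a biholomorphism matches connected components, we may and do take $M$ connected.

\begin{theorem}[Burns--Hind]\label{main}
Let $X_1$ and $X_2$ be Grauert tubes of the same finite radius $r$, with centers $(M_1,g_1)$ and $(M_2,g_2)$. Every biholomorphism $\phi:X_1\to X_2$ carries $M_1$ isometrically onto $M_2$, and is the differential of this isometry.

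In particular, the biholomorphisms of a Grauert tube of finite radius are exactly the differentials of the isometries of its center.
\end{theorem}

We obtain this from a description of the center in terms of the complex structure alone.

\begin{theorem}\label{inv}
On a Grauert tube of finite radius, $\sigma_0$ is the only antiholomorphic involution whose fixed point set is compact and non-empty.
\end{theorem}

The proof rests on a single inequality. If $\sigma$ is such an involution and $N$ is its fixed point set, then
$$\max_{\sigma(M)}\tau\ \ge\ 2\max_N\tau .$$
The set $\sigma(M)$ is again the fixed point set of an antiholomorphic involution, so the inequality can be iterated. As $\tau$ is bounded, it must vanish on $N$.

Partial results towards Theorem \ref{main} were obtained by Burns \cite{burns} and by Kan and Ma \cite{km}, among others. For non-compact centers see Kan \cite{kan}. The proof in \cite{bh} is the only earlier one known to us which covers the general case. It uses Sz\H{o}ke's theorem \cite{szo} that the automorphism group is compact, the stability of the center as a minimal submanifold for a Cheng--Yau metric, and a symplectic identification with $T^*M$. It then treats exact and non-exact Lagrangians separately, the former by Hofer's existence theorem for holomorphic strips and a limiting argument. None of these ingredients is needed here. Beyond $(i)$--$(iv)$, we use only elementary Morse theory and intersection numbers mod $2$.

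Several of the ideas below are borrowed. Repeatedly reflecting one center in another is the device of Burns and Hind. Symmetrizing $\tau$ also goes back to \cite{burns,bh}, where it is averaged over the whole group of automorphisms. The use of middle-dimensional homology to restrict the automorphisms of a Stein manifold appears in Bedford \cite{bed}. Lemma \ref{morse} is classical \cite{af,an}, and it was known before \cite{bh} that a biholomorphism preserving the centers is an isometry on them \cite{burns,szo}. We prove both facts in order to be self-contained. What we believe to be new is the displayed inequality, Lemma \ref{double}, and its use in place of the symplectic argument.

\section{Proof of Theorems \ref{main} and \ref{inv}}

All homology groups have coefficients in $\Z/2$. We begin with the observation of Andreotti and Frankel \cite{af}, in the relative form of Andreotti and Narasimhan \cite{an}.

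\begin{lemma}\label{morse}
Let $X$ be a complex manifold of dimension $n$, and let $\psi:X\to[0,b)$ be smooth, proper and strictly plurisubharmonic. Then $H_n(\{\psi<t\})\to H_n(X)$ is injective for every $t<b$.
\end{lemma}

\noindent{\bf Proof}

Let $Z$ be an $n$-cycle in $\{\psi<t\}$ which bounds in $X$. Choose regular values $a<t<s<b$ such that $Z$ lies in $\{\psi\le a\}$ and bounds in $\{\psi\le s\}$. A $C^2$-small perturbation supported in $\{a<\psi<s\}$ makes $\psi$ a Morse function on the compact set $\{a\le\psi\le s\}$ and keeps it strictly plurisubharmonic. At a critical point the Hessian has positive trace on each complex line. Every real subspace of dimension greater than $n$ contains a complex line, so the index is at most $n$. Thus $\{\psi\le s\}$ is obtained from $\{\psi\le a\}$, up to homotopy, by attaching cells of dimension at most $n$ \cite[\S3]{mil}. Hence $H_{n+1}(\{\psi\le s\},\{\psi\le a\})=0$, and $Z$ bounds in $\{\psi\le a\}$. \hfill$\Box$

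\medskip

Now let $X=T^rM$ be a Grauert tube of finite radius. It retracts by deformation onto $M$, so
$$H_n(X)=\{0,[M]\}.$$

Recall that near a fixed point $p$ of an antiholomorphic involution $\sigma$ there are holomorphic coordinates $z=x+iy$, centered at $p$, in which $\sigma(z)=\bar z$. Indeed, take coordinates $w$ centered at $p$ in which $d\sigma_p$ is conjugation, and put $z=\frac12(w+\overline{w\circ\sigma})$. So the fixed point set is an $n$-dimensional submanifold, given locally by $y=0$. In particular, two holomorphic maps on $X$ which agree on a non-empty fixed point set agree everywhere.

\begin{lemma}\label{double}
Let $\sigma$ be an antiholomorphic involution of $X$ whose fixed point set $N$ is compact and non-empty. Then
$$\max_{\sigma(M)}\tau\ \ge\ 2\max_N\tau .$$
\end{lemma}

\noindent{\bf Proof}

The function
$$\psi=\tau+\tau\circ\sigma:X\to[0,2r^2)$$
is $\sigma$-invariant and strictly plurisubharmonic. It is proper, because $\{\psi\le t\}\subset K\cup\sigma(K)$ with $K=\{\tau\le t/2\}$, and $K$ is compact for $t<2r^2$. We have $\psi=\tau\circ\sigma$ on $M$ and $\psi=2\tau$ on $N$. So, with $c=\max_N\psi$, we must show that $\max_M\psi\ge c$. Suppose instead that $\psi<c$ on $M$.

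Take $p\in N$ with $\psi(p)=c$, and coordinates $x+iy$ at $p$ as above. Since $\psi$ is even in $y$, its first derivatives in $y$ vanish at $p$. For $\xi\in\R^n\setminus\{0\}$, strict subharmonicity on the complex line $\C\xi$ gives
$$\psi_{xx}(\xi,\xi)+\psi_{yy}(\xi,\xi)>0 .$$
At $p$ the first term is at most $0$, since $\psi|_N$ has a maximum there. Therefore $\psi_{yy}$ is positive definite at $p$, and on a small closed disk $D=\{x=0,\ |y|\le\delta\}$ we have $\psi>c$ except at $p$.

Choose $t$ with $c<t<\min_{\partial D}\psi$, and let $U=\{\psi<t\}$. This open set contains $M$ and $N$ and avoids $\partial D$. Hence $D\cap U$ is a properly embedded $n$-dimensional submanifold of $U$ without boundary, and counting intersections with it defines a homomorphism $H_n(U)\to\Z/2$. The disk meets $N$ only at $p$, and does so transversally. It misses $M$, because $\psi\ge c$ on $D$. So the homomorphism sends $[N]$ to $1$ and $[M]$ to $0$, and $[N]$ is neither $0$ nor $[M]$ in $H_n(U)$. But by Lemma \ref{morse}, $H_n(U)$ injects into $H_n(X)=\{0,[M]\}$. This is a contradiction. \hfill$\Box$

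\medskip

\noindent{\bf Proof of Theorem \ref{inv}}

Let $S$ be the supremum of $\max_N\tau$ over all antiholomorphic involutions $\sigma$ of $X$ with compact non-empty fixed point set $N$. Then $0\le S\le r^2$. For each such $\sigma$, the set $\sigma(M)$ is the fixed point set of the antiholomorphic involution $\sigma\sigma_0\sigma$, so Lemma \ref{double} gives
$$2\max_N\tau\ \le\ \max_{\sigma(M)}\tau\ \le\ S .$$
Thus $2S\le S$, and $S=0$. Every such $N$ therefore lies in $M$. Being a closed $n$-manifold, it is all of $M$. The holomorphic map $\sigma\sigma_0$ is then the identity on $M$, and so $\sigma=\sigma_0$. \hfill$\Box$

\medskip

\noindent{\bf Remark} The finiteness of $r$ is what makes $S$ finite, and it cannot be dropped. The tube of infinite radius over the circle is $\C\setminus\{0\}$, and every circle $|z|=a$ is the fixed point set of an involution $z\mapsto a^2/\bar z$.

\medskip

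It remains to recover the metric. This is the usual comparison argument for the Monge--Amp\`ere equation. We write $\rho_j$ for the length function on $X_j$.

\begin{lemma}\label{compare}
In the setting of Theorem \ref{main}, if $\phi(M_1)=M_2$ then $\rho_2\circ\phi=\rho_1$.
\end{lemma}

\noindent{\bf Proof}

The functions $u=\rho_1/r$ and $v=(\rho_2\circ\phi)/r$ are proper continuous maps $X_1\to[0,1)$. They vanish exactly on $M_1$ and are smooth elsewhere. Away from $M_1$,
$$\partial\bar\partial(u^2)=2u\,\partial\bar\partial u+2\,\partial u\wedge\bar\partial u ,$$
so by $(i)$ the Levi form of $u$ has at least $n-1$ positive eigenvalues. By $(ii)$ the remaining eigenvalue is $0$. The same holds for $v$. Hence for $0<\varepsilon<\frac12$ the function
$$v_\varepsilon=(1-2\varepsilon)v+\varepsilon v^2$$
is strictly plurisubharmonic on $X_1\setminus M_1$. Also $v_\varepsilon<1-\varepsilon$, so $v_\varepsilon-u$ is negative outside the compact set $\{u\le1-\varepsilon\}$, and it vanishes on $M_1$. If it were positive somewhere, it would attain its maximum at a point outside $M_1$. At that point the positive definite Levi form of $v_\varepsilon$ would be bounded above by the degenerate Levi form of $u$, which is impossible. So $v_\varepsilon\le u$, and letting $\varepsilon\to0$ gives $v\le u$. By symmetry, $u=v$. \hfill$\Box$

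\medskip

\noindent{\bf Proof of Theorem \ref{main}}

Pulling back the standard involution of $X_2$ by $\phi$ gives an antiholomorphic involution of $X_1$ with fixed point set $\phi^{-1}(M_2)$. By Theorem \ref{inv}, this set is $M_1$. Lemma \ref{compare} then shows that $\phi$ preserves the potentials $\rho_j^2$, and hence the K\"ahler metrics. By $(i)$, its restriction $f:M_1\to M_2$ is an isometry from $g_1$ to $g_2$.

Finally, by $(iv)$ the differential of any isometry is a biholomorphism of the tubes. The biholomorphisms $df$ and $\phi$ agree on $M_1$, and so $\phi=df$. \hfill$\Box$

\end{document}
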